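\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title[A short linear proof of Gromov's $C^0$-limit theorem]{A short linear proof of Gromov's $C^0$-limit theorem for scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gromov proved that lower bounds on scalar curvature pass to $C^0$-limits of Riemannian metrics. We give a short proof, in all dimensions and for $C^2$ metrics. It rests on the Lichnerowicz formula on $\R^n$, the harmonic oscillator, and the homotopy invariance of the Fredholm index. The same argument shows that $C^0$-convergence can be weakened to convergence in measure with a uniform bi-Lipschitz bound.
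\end{abstract}

\maketitle

\section{Introduction}

We write $R_g$ for the scalar curvature of a metric $g$. Throughout, $M$ is a smooth, possibly open, manifold of dimension $n\ge2$.

\begin{theorem}[Gromov]\label{main}
Let $\kappa:M\to\R$ be continuous. Let $g_i$ be $C^2$ Riemannian metrics on $M$ that converge locally uniformly to a $C^2$ Riemannian metric $g$. If $R_{g_i}\ge\kappa$ for all $i$, then $R_g\ge\kappa$.
\end{theorem}

\subsection*{Known proofs}
Two methods are known to work in all dimensions.

Gromov \cite{G1,G2} detects negative scalar curvature by small mean-convex cubes with acute dihedral angles. He shows that the existence of such cubes survives $C^0$-perturbation. He then rules them out by reflection, smoothing of corners, and the theorem of Schoen--Yau and Gromov--Lawson that tori carry no metric of positive scalar curvature.

Bamler \cite{Ba} uses the Ricci--DeTurck flow. His proof needs the Koch--Lamm theory of this flow for rough initial data \cite{KL}, Gaussian bounds for the heat kernel of an evolving metric, and an iteration that localizes the maximum principle. The method was developed further in \cite{BG,HL}. Recently Lee \cite{Le} gave a quantitative version, in which a local maximum principle for Ricci flow replaces the iteration.

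In dimension three there are also proofs by Mazurowski and Yao using harmonic functions \cite{MY1} and $\mu$-bubbles \cite{MY2}. Under global hypotheses, Fogagnolo, Gatti and Pluda \cite{FGP} give a three-dimensional proof by inverse mean curvature flow.

\subsection*{What is new}
We prove Theorem~\ref{main} using one linear equation on $\R^n$. For a metric $h$ on a domain in $\R^n$, viewed as a matrix-valued function, a vector field $X$ and a number $\lambda>0$, put
\begin{equation}\label{P}
P_\lambda(h,X)=\dv_hX-|X|_h^2+\lambda^2|x|^2-\lambda\tr h^{-1/2}.
\end{equation}
The proof has three steps.
\begin{enumerate}
\item For the limit metric there is an explicit $X$ with $\frac14R_g+P_\lambda(g,X)=O(|x|^2)$, where the error does not depend on $\lambda$ (Section~\ref{sec:id}).
\item For arbitrary $h$ and $X$, a Dirac operator gives an upper bound for $\frac14R_h+P_\lambda(h,X)$ at some point (Section~\ref{sec:ineq}).
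\item Once $X$ is multiplied by a ratio of volume densities, $P_\lambda(h,X)$ contains no derivative of $h$. So it passes to $C^0$-limits (Section~\ref{sec:proof}).
\end{enumerate}
We use no nonlinear PDE, regularity theory, heat kernel or boundary value problem. We also use neither the Atiyah--Singer theorem nor any known obstruction to positive scalar curvature. Besides Rellich's lemma and the Lichnerowicz formula, stated in \eqref{lich}, we quote only two textbook facts.
\begin{itemize}
\item[(F)] Let $T$ be a bounded operator between Hilbert spaces with $\|\psi\|\le C(\|T\psi\|+\|J\psi\|)$ for some compact operator $J$. Then $T$ has finite-dimensional kernel and closed range. Along a norm-continuous path of such operators, the index $\dim\ker-\dim\operatorname{coker}$ is constant \cite[\S19.1]{Ho}.
\item[(H)] The Hermite functions $u_\alpha$, $\alpha\in\mathbb{N}_0^n$, are Schwartz functions. They form an orthonormal basis of $L^2(\R^n)$ and satisfy $(-\Delta+|x|^2)u_\alpha=(2|\alpha|+n)u_\alpha$.
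\end{itemize}

A few more lines give two refinements, proved in Section~\ref{sec:more}.

\begin{theorem}\label{measure}
Theorem~\ref{main} remains true if locally uniform convergence is replaced by the following assumption. Each point has a neighbourhood on which $g_i\to g$ in measure and $L^{-1}g\le g_i\le Lg$ for some $L$ independent of $i$.
\end{theorem}

This answers the bi-Lipschitz form of a question of Gromov \cite[\S3.1.3]{G2}. To my knowledge it was known only for $L$ close to $1$ \cite{MY1,Le}, and for closed three-manifolds with $\kappa=0$ \cite{MY3}. It is false without the bi-Lipschitz bound \cite{MY3}.

\begin{theorem}\label{rate}
Let $g$ be a $C^2$ metric on an open neighbourhood $U$ of $p\in M$. There are $C,\eps_0>0$ such that, for $0<\eps\le\eps_0$, every $C^2$ metric $h$ on $U$ with $|h-g|_g\le\eps$ satisfies
\[
\inf_U\,(R_h-R_g)\le C\sqrt\eps .
\]
If $g$ is smooth, then also $\inf_UR_h\le R_g(p)+C\sqrt\eps$.
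\end{theorem}

The last inequality is due to Mazurowski and Yao \cite{MY1} for $n=3$, who also showed that its exponent is sharp. For all $n\ge3$ it is due to Lee \cite{Le}, with explicit dependence of the constants on $g$.

\subsection*{Sources of the ideas}
The strategy of finding a $C^0$-stable witness of small scalar curvature is Gromov's. Our model operator is the supersymmetric harmonic oscillator, or Bott--Dirac operator; see \cite{Wi} and \cite[\S19.2]{Ho}. Dirac operators with potentials were applied to scalar curvature by Zeidler \cite{Ze} and Cecchini \cite{Ce}. Wang, Xie and Yu \cite{WXY} used an $\R^n$-valued potential to prove Gromov's cube inequality, and Lemma~\ref{global} is a variant of their argument. The trace bound in its proof is of the kind used by Brendle \cite{Br}. Formula \eqref{yano} and the completion of the square in \eqref{square} are classical. The new observation is that the resulting inequality is both $C^0$-stable and sharp enough to recover the scalar curvature at a point.

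\section{An identity}\label{sec:id}

We write $I$ for the Euclidean metric and $B$ for the closed unit ball in $\R^n$. Norms without a subscript are Euclidean. A $C^2$ metric $h$ on a domain in $\R^n$ has the $C^2$ orthonormal frame
\[
e_a=\sum_bE_{ab}\,\partial_b,\qquad E=h^{-1/2}.
\]
We call it the \emph{symmetric frame} of $h$. Note that $e_a(x_b)=E_{ab}$.

\begin{lemma}\label{identity}
Let $g$ be a $C^2$ metric with symmetric frame $(e_a)$ and Levi-Civita connection $\nabla$. Put
\[
X_\lambda=\sum_a\bigl(\lambda x_a+\tfrac12\dv_g e_a\bigr)e_a,\qquad q=\sum_a\tr(\nabla e_a\circ\nabla e_a),
\]
where $\nabla e_a$ is the endomorphism $v\mapsto\nabla_ve_a$. Then, for every $\lambda$,
\[
\tfrac14R_g+P_\lambda(g,X_\lambda)=-\tfrac14q.
\]
\end{lemma}

\begin{proof}
Write $X_\lambda=\lambda Z+Y$, with $Z=\sum x_ae_a$ and $Y=\frac12\sum(\dv e_a)e_a$. Then $|Z|_g=|x|$ and $\dv Z=\tr g^{-1/2}+2g(Z,Y)$. So all terms of \eqref{P} that contain $\lambda$ cancel, and
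\[
P_\lambda(g,X_\lambda)=\dv Y-|Y|_g^2 .
\]
For any $C^2$ vector field $e$, commuting two covariant derivatives gives
\begin{equation}\label{yano}
\Ric(e,e)=\dv\bigl(\nabla_ee-(\dv e)e\bigr)+(\dv e)^2-\tr(\nabla e\circ\nabla e).
\end{equation}
Since $g(\nabla_{e_a}e_a,e_b)=-g(e_a,\nabla_{e_a}e_b)$, we have $\sum_a\nabla_{e_a}e_a=-2Y$. Summing \eqref{yano} over $e=e_1,\dots,e_n$ therefore gives $R_g=-4\dv Y+4|Y|_g^2-q$.
\end{proof}

\section{An inequality}\label{sec:ineq}

\begin{lemma}\label{global}
Let $h$ be a $C^2$ metric, $\rho>0$ a smooth function and $X$ a $C^1$ vector field on $\R^n$. Suppose that outside a compact set $h=I$, $\rho$ is constant and $X=0$. Put
\[
W=\rho^2|x|^2-\rho\tr h^{-1/2}-|x|\,|d\rho|_h .
\]
Then $\frac14R_h+\dv_hX-|X|_h^2+W\le0$ at some point of $\R^n$.
\end{lemma}

\begin{proof}
\emph{The operator.} Let $\Lambda=\Lambda^{\rm ev}\oplus\Lambda^{\rm odd}$ be the exterior algebra of $\R^n$ with its standard inner product. Let $\xi_a$ be exterior multiplication by the $a$-th basis vector, and put
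\[
c_a=\xi_a-\xi_a^*,\qquad \hat c_a=\xi_a+\xi_a^* .
\]
These $2n$ constant matrices anticommute pairwise and exchange $\Lambda^{\rm ev}$ and $\Lambda^{\rm odd}$. The $c_a$ are skew with $c_a^2=-1$, and the $\hat c_a$ are symmetric with $\hat c_a^2=1$. Hence, for $v\in\R^n$, each of $c(v)=\sum v_ac_a$ and $\hat c(v)=\sum v_a\hat c_a$ is $|v|$ times an isometry.

Let $(e_a)$ be the symmetric frame of $h$. On functions $\psi:\R^n\to\Lambda$ define
\[
\nabla_v\psi=v(\psi)+\tfrac14\sum_{a,b}h(\nabla_ve_a,e_b)\,c_ac_b\,\psi,\qquad
D=\sum_ac_a\nabla_{e_a},\qquad A=D+\rho\,\hat c(x).
\]
Thus $\nabla$ and $D$ are the spin connection and the Dirac operator of $h$ for the Clifford module $(\Lambda,c)$, written in the frame $(e_a)$. The connection is metric and $D$ is formally self-adjoint. The Lichnerowicz formula \cite[Theorem II.8.8]{LM} gives
\begin{equation}\label{lich}
\int|D\psi|^2=\int|\nabla\psi|_h^2+\tfrac14R_h|\psi|^2,\qquad\psi\in C_c^\infty(\R^n,\Lambda).
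\end{equation}
All integrals are taken against the volume form of $h$. The formula extends from smooth to $C^2$ metrics by approximation.

\smallskip
\emph{Two estimates.} Each $\hat c_b$ commutes with $\nabla$ and so anticommutes with $D$. Hence
\begin{equation}\label{Asq}
A^2=D^2+\rho^2|x|^2+\rho\sum_{a,b}E_{ab}\,c_a\hat c_b+\sum_ae_a(\rho)\,c_a\,\hat c(x).
\end{equation}
The last term has operator norm $|d\rho|_h|x|$. Let $(v_k)$ be an orthonormal eigenbasis of $E$, with eigenvalues $\mu_k>0$. Then $\sum E_{ab}c_a\hat c_b=\sum\mu_k\,c(v_k)\hat c(v_k)$, which has norm at most $\tr E$. With \eqref{lich} this gives
\begin{equation}\label{energy}
\int|A\psi|^2\ge\int|\nabla\psi|_h^2+\bigl(\tfrac14R_h+W\bigr)|\psi|^2 .
\end{equation}
Integration by parts also gives
\begin{equation}\label{square}
0\le\int\sum_a\bigl|\nabla_{e_a}\psi+h(X,e_a)\psi\bigr|^2=\int|\nabla\psi|_h^2-\bigl(\dv_hX-|X|_h^2\bigr)|\psi|^2 .
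\end{equation}
By density, both estimates extend from $C_c^\infty$ to the Hilbert space
\[
\mathcal H=\{\psi\in H^1(\R^n,\Lambda^{\rm ev}):|x|\psi\in L^2\},\qquad \|\psi\|_{\mathcal H}^2=\|\psi\|_{H^1}^2+\bigl\||x|\psi\bigr\|_{L^2}^2 .
\]
If $\psi\in\mathcal H$ and $A\psi=0$, they yield
\[
\int\bigl(\tfrac14R_h+\dv_hX-|X|_h^2+W\bigr)|\psi|^2\le0 .
\]
So it remains to find such a $\psi\ne0$.

\smallskip
\emph{A nonzero solution.} Regard $A$ as a bounded operator $\mathcal H\to L^2(\R^n,\Lambda^{\rm odd})$. The connection coefficients and $R_h$ are bounded, and $W\ge C^{-1}|x|^2-C$ for some $C$. So \eqref{energy} gives
\[
\|\psi\|_{\mathcal H}\le C'\bigl(\|A\psi\|_{L^2}+\|\psi\|_{L^2}\bigr),
\]
with $C'$ depending on $h$ and $\rho$. The inclusion $\mathcal H\subset L^2$ is compact, by Rellich's lemma and the weight $|x|$. Thus (F) applies to $A$. It applies equally to the operators $A_s$, $0\le s\le1$, built from the metric $(1-s)I+sh$ and the function $1-s+s\rho$. These form a norm-continuous path. So $A=A_1$ has the same index as
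\[
A_0=\sum_a(c_a\partial_a+x_a\hat c_a).
\]

On forms of degree $k$ we have $\sum c_a\hat c_a=\sum(2\xi_a\xi_a^*-1)=2k-n$. By \eqref{Asq} and (H),
\[
A_0^2(u_\alpha\omega)=(2|\alpha|+2k)\,u_\alpha\omega\qquad\text{for }\omega\in\Lambda^k .
\]
For odd $k$ this eigenvalue is positive and $A_0(u_\alpha\omega)\in\mathcal H$, so $u_\alpha\omega\in A_0\mathcal H$. The range of $A_0$ is therefore dense. It is also closed, so $A_0$ is onto. Finally, $A_0$ annihilates the $0$-form $e^{-|x|^2/2}$. Hence the index is positive, and $\ker A\neq0$.
\end{proof}

We now localize by making $\rho$ very large outside $B$.

\begin{lemma}\label{local}
Let $K\ge36$ and $\lambda\ge4n$. Let $h$ be a $C^2$ metric and $X$ a $C^1$ vector field, both defined near $B$, with $h>I$ on $B$. Then at some point $x\in B$,
\[
\tfrac14R_h+P_\lambda(h,X)\le K\Bigl(\frac n\lambda-|x|^2\Bigr).
\]
\end{lemma}

\begin{proof}
Using a cutoff function, extend $h$ and $X$ from $B$ to $\R^n$ as in Lemma~\ref{global}, keeping $h\ge I$. The function $F=\frac14R_h+P_\lambda(h,X)$ is then bounded below on $\R^n$.

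For $0<t<1$, choose a smooth $\varphi:\R^n\to[t,1]$ with $\varphi=1$ for $|x|\le\frac12$, with $\varphi=t$ for $|x|\ge1$, and with $|d\varphi|\le3$. Then $|d\varphi|^2\le K|x|^2$. Put
\[
\rho=\lambda+w,\qquad w=\frac K{\lambda\varphi^2}.
\]
Since $h\ge I$, we have $\tr h^{-1/2}\le n$ and
\[
|x|\,|d\rho|_h\le 2w|x|\,\frac{|d\varphi|}\varphi\le w^2|x|^2+\frac{|d\varphi|^2}{\varphi^2}\le(w^2+\lambda w)|x|^2 .
\]
Hence $W\ge\lambda^2|x|^2-\lambda\tr h^{-1/2}+w(\lambda|x|^2-n)$. Lemma~\ref{global} now gives a point $x\in\R^n$ with
\[
F(x)\le\frac K{\varphi(x)^2}\Bigl(\frac n\lambda-|x|^2\Bigr).
\]
Recall that $n/\lambda\le\frac14$. Outside $B$ the right side is at most $-3K/(4t^2)$, so $x\in B$ if $t$ is small enough. The factor $\varphi^{-2}\ge1$ can be dropped, because it equals $1$ wherever the bracket is positive.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

Fix $p\in M$. Choose smooth coordinates centred at $p$ in which the first derivatives of $g$ vanish at $0$; a quadratic change of any chart achieves this. After dilating the coordinates, $B$ lies in the chart and represents as small a neighbourhood of $p$ as we wish. Multiplying all metrics by one large constant, and dividing $\kappa$ by it, we may assume that $g>2I$ on $B$.

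Let $X_\lambda$ and $q$ be as in Lemma~\ref{identity}. The tensors $\nabla e_a$ are $C^1$ and vanish at $0$. So $\frac14q\le C_0|x|^2$ on $B$ for some $C_0$.

Let $h,X,K,\lambda$ be as in Lemma~\ref{local}. Subtracting the identity of Lemma~\ref{identity}, we find a point of $B$ at which
\begin{equation}\label{compare}
\tfrac14(R_h-R_g)\le\frac{Kn}\lambda+(C_0-K)|x|^2+P_\lambda(g,X_\lambda)-P_\lambda(h,X).
\end{equation}
We take $X=\theta X_\lambda$, where $\theta=\sqrt{\det g/\det h}$. The coordinate formula for the divergence gives $\dv_h(\theta X_\lambda)=\theta\dv_gX_\lambda$. Therefore
\begin{equation}\label{error}
\begin{split}
P_\lambda(g,X_\lambda)-P_\lambda(h,\theta X_\lambda)={}&(1-\theta)\dv_gX_\lambda+(\theta^2h-g)(X_\lambda,X_\lambda)\\
&+\lambda\tr\bigl(h^{-1/2}-g^{-1/2}\bigr).
\end{split}
\end{equation}
No derivative of $h$ appears on the right.

Now suppose that $R_g(p)<\kappa(p)$. We may then assume that $\kappa-R_g\ge\delta>0$ on $B$. Fix $K=\max(36,C_0)$, and then fix $\lambda\ge4n$ with $Kn/\lambda<\delta/4$. For large $i$ we have $g_i>I$ on $B$, so we may take $h=g_i$. As $i\to\infty$, the expression \eqref{error} tends to $0$ uniformly on $B$. Since $R_{g_i}-R_g\ge\delta$ on $B$, inequality \eqref{compare} gives
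\[
\frac\delta4\le\frac{Kn}\lambda+o(1).
\]
This contradicts the choice of $\lambda$. \qed

\section{The two refinements}\label{sec:more}

We keep the notation of Section~\ref{sec:proof}.

\begin{proof}[Proof of Theorem~\ref{measure}]
Suppose that $R_g(p)<\kappa(p)$. Choose $B$ inside the neighbourhood given by the hypothesis, and scale the metrics so that also $g>LI$ on $B$. Then $g_i>I$ on $B$. Fix $\delta,K,\lambda$ as above. By \eqref{compare}, we reach the same contradiction once we find $C^1$ fields $X_i'$ with $P_\lambda(g_i,X_i')\to P_\lambda(g,X_\lambda)$ uniformly on $B$.

Put $m_i=\sqrt{\det g_i}$ and $\theta_i=\sqrt{\det g}/m_i$, so that $m_i\ge1$ on $B$. Let $f_i$ be the function \eqref{error} for $h=g_i$. On $B$ the functions $m_if_i$ are continuous, uniformly bounded, and tend to $0$ in measure. Choose uniformly bounded smooth functions $F_i$, supported in $\{|x|<1+1/i\}$, with $|F_i-m_if_i|\le1/i$ on $B$. Then $F_i\to0$ in $L^{2n}(\R^n)$.

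Let $N(x)=x/(|S^{n-1}|\,|x|^n)$. Its Euclidean divergence is the Dirac mass at $0$, and $N\in L^{2n/(2n-1)}_{\rm loc}$. Put $V_i=m_i^{-1}(N*F_i)$, a $C^2$ vector field near $B$. By H\"older's inequality, $V_i\to0$ uniformly on $B$. Moreover $\dv_{g_i}V_i=F_i/m_i$. So $X_i'=\theta_iX_\lambda+V_i$ satisfies
\[
P_\lambda(g_i,X_i')-P_\lambda(g,X_\lambda)=\Bigl(\frac{F_i}{m_i}-f_i\Bigr)-2\theta_i\,g_i(X_\lambda,V_i)-|V_i|_{g_i}^2,
\]
which tends to $0$ uniformly on $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rate}]
Choose the coordinates so that $B\subset U$. The rescaling of the metrics does not change $|h-g|_g$. Let $\eps\le\eps_0=(4n)^{-2}$ and $\lambda=\eps^{-1/2}$. Then $\lambda\ge4n$, and $h>I$ on $B$. The constants $C_j$ below depend only on $g$ and the chart.

Since the $\nabla e_a$ vanish at $0$, we have $|X_\lambda|\le C_1\lambda|x|$ and $|\dv_gX_\lambda|\le C_1\lambda$ on $B$. So \eqref{error} is at most
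\[
C_2\,\eps\,(\lambda+\lambda^2|x|^2)=C_2\bigl(\sqrt\eps+|x|^2\bigr).
\]
By \eqref{compare}, for each $K\ge36$ there is a point of $B$ at which
\[
\tfrac14(R_h-R_g)\le(Kn+C_2)\sqrt\eps+(C_0+C_2-K)|x|^2 .
\]
Taking $K\ge C_0+C_2$ proves the first claim.

Now let $g$ be smooth. If $dR_g(p)=0$, then $R_g\le R_g(p)+4C_3|x|^2$ on $B$, and the second claim follows by taking $K\ge C_0+C_2+C_3$. If $dR_g(p)\ne0$, apply the first claim to a nonempty open subset of $U$ on which $R_g<R_g(p)$.
\end{proof}

\end{document}
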